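\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{A direct proof of the mutual information identity for infinite-dimensional complementary channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the Holevo--Shirokov identity
$I(\rho,\Phi)+I(\rho,\widetilde{\Phi})=2H(\rho)$ for complementary
quantum channels in separable Hilbert spaces and an arbitrary input
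state, of finite or infinite entropy. The two mutual informations are
written as mean values with respect to one discrete probability
distribution, and the identity then holds term by term. Only the
Schmidt decomposition and Bessel's inequality are needed. An
absolutely convergent series for the coherent information is obtained
as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic fact of quantum information theory is that the mutual
informations of a channel and of its complement add up to twice the
entropy of the input state. For finite systems this is a cancellation
of two entropies. For infinite-dimensional systems both of these
entropies may be infinite, even at a pure input state, and an argument
is required. Holevo and Shirokov \cite[Theorem 1]{HS} proved that the
identity survives with no restriction on the channel or on the state.
Their theorem underlies the infinite-dimensional theory of coherent
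information and of conditional entropy (see e.g.\ \cite{HS,Kuz,Sh-1}).

The proof in \cite{HS} has two stages. States of finite rank are
treated by truncating the Kraus representation and applying two
convergence lemmas for the relative entropy. The passage to all states
uses lower semicontinuity and concavity of the mutual information; the
concavity rests on strong subadditivity and on further approximations.
The version for pure tripartite states in \cite[Appendix]{Sh-1} (see
also \cite{Sh-2}) is likewise obtained by approximation. A different
approach to entropic duality uses spatial derivatives in von Neumann
algebras \cite{Xu,LvL,BGR}. The duality formula in \cite{LvL} concerns
a finite-dimensional reference system, and the main theorem of
\cite{BGR} assumes finite index. In the present setting these
conditions correspond to an input state of finite rank.

The goal of this note is to prove the full theorem (Theorem \ref{main}
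below) in one step, starting from the definition of the relative
entropy. No truncation is made, and no monotonicity, concavity or
semicontinuity property is used. The ingredients have known sources.
The expansion of a relative entropy in the eigenbases of its two
arguments is associated with Nussbaum and Szko{\l}a \cite{NS}; for
infinite dimensions see Androulakis and John \cite{AJ}. The transfer
of the spectrum of a bipartite state to the purifying system is the
usual device behind duality relations, as in \cite{TCR} and, in the
language of spatial derivatives, in \cite{Xu} and \cite{BGR}. This is
the closest earlier argument. The point made here is that the
Nussbaum--Szko{\l}a expansions of the two mutual informations have
\emph{the same weights}, so that they can be added before any
divergent quantity appears.

Section 2 fixes the notation and explains the idea for finite systems.
In Section 3 the mutual information is expanded in a series, and in
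Section 4 the identity is read off from this expansion. These two
sections contain the whole proof. Section 5 deals with the coherent
information.

\section{Finite-dimensional case}

We write $\St(\Hs)$ for the set of density operators in a Hilbert
space $\Hs$, $H(\rho)=-\Tr\rho\log\rho$ for the von Neumann entropy,
and $\log$ for the natural logarithm. In any dimension, an isometry
$V\colon\Hs_A\to\Hs_B\otimes\Hs_E$ determines the pair of
\emph{complementary channels}
\begin{equation}\label{compl}
\Phi(\rho)=\Tr_E V\rho V^*,\qquad
\widetilde{\Phi}(\rho)=\Tr_B V\rho V^*,\qquad \rho\in\St(\Hs_A).
\end{equation}
If the spaces are finite-dimensional, the mutual information \cite{AC}
equals
\begin{equation}\label{finite}
I(\rho,\Phi)=H(\rho)+H(\Phi(\rho))-H(\widetilde{\Phi}(\rho)).
\end{equation}
The last two terms change sign when the channels are interchanged,
whence $I(\rho,\Phi)+I(\rho,\widetilde{\Phi})=2H(\rho)$.

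This cancellation can be performed before averaging. Purify $\rho$ by a
reference system $R$, apply $V$, and measure each of the systems
$R,B,E$ in an eigenbasis of its own state. Let $\lambda,\beta,\gamma$
be the eigenvalues corresponding to the three outcomes. The entropies
in (\ref{finite}) are the mean values of the random variables
$-\log\lambda$, $-\log\beta$ and $-\log\gamma$, so $I(\rho,\Phi)$ is
the mean value of $\log\frac{\gamma}{\lambda\beta}$. We shall see that
this last statement remains true in infinite dimensions, where
(\ref{finite}) may have no meaning.

\section{Mutual information}

From now on $\Hs_A,\Hs_B,\Hs_E$ are arbitrary separable Hilbert spaces.
We use the same definitions as \cite{HS}; the first one is due to
Lindblad \cite{L}.

\begin{definition}\label{rel}
Let $\omega$ and $\sigma$ be states, and let $\{u_k\}$ be an
orthonormal basis of eigenvectors of $\omega$, with eigenvalues
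$\gamma_k$. The \emph{relative entropy} $H(\omega\|\sigma)$ equals
$$
\sum_k\langle u_k|\,\omega\log\omega-\omega\log\sigma+\sigma-\omega\,|u_k\rangle
$$
if $\supp\omega\subseteq\supp\sigma$, and $+\infty$ otherwise.
\end{definition}

The diagonal elements of $\sigma-\omega$ form an absolutely convergent
series with zero sum. So for $\supp\omega\subseteq\supp\sigma$ the
definition reads
\begin{equation}\label{rel+}
H(\omega\|\sigma)=\sum_{k:\,\gamma_k>0}
\bigl[\gamma_k\log\gamma_k+\gamma_k\langle u_k|(-\log\sigma)|u_k\rangle\bigr],
\end{equation}
where the positive operator $-\log\sigma$ on $\supp\sigma$ is
understood as a quadratic form with values in $[0,+\infty]$.

Fix a state $\rho=\sum_i\lambda_i\proj{e_i}$ in $\St(\Hs_A)$, take
$\Hs_R\cong\Hs_A$, and put
$$
\varphi=\sum_i\sqrt{\lambda_i}\,e_i\otimes e_i,\qquad
\psi=(V\otimes I_R)\varphi\in\Hs_B\otimes\Hs_E\otimes\Hs_R .
$$
Denote by $\rho_X$ the partial state of $\proj{\psi}$ on a subsystem
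$X$. Thus $\rho_R=\rho$, $\rho_B=\Phi(\rho)$,
$\rho_E=\widetilde{\Phi}(\rho)$,
$\rho_{BR}=\Phi\otimes\Id_R(\proj{\varphi})$ and
$\rho_{ER}=\widetilde{\Phi}\otimes\Id_R(\proj{\varphi})$.

\begin{definition}\label{mi}
The \emph{mutual informations} of the channels (\ref{compl}) at the
state $\rho$ are
$$
I(\rho,\Phi)=H(\rho_{BR}\|\rho_B\otimes\rho_R),\qquad
I(\rho,\widetilde{\Phi})=H(\rho_{ER}\|\rho_E\otimes\rho_R).
$$
\end{definition}

Consider spectral decompositions in which only the positive
eigenvalues are kept:
$$
\rho_R=\sum_i\lambda_i\proj{e_i},\qquad
\rho_B=\sum_j\beta_j\proj{f_j},\qquad
\rho_E=\sum_k\gamma_k\proj{g_k}.
$$
The projector onto the kernel of any of these three states annihilates
$\psi$. Hence
$$
\psi=\sum_{i,j,k}\psi_{ijk}\,f_j\otimes g_k\otimes e_i .
$$
The numbers $p_{ijk}=|\psi_{ijk}|^2$ form a probability distribution
with the marginals
\begin{equation}\label{marg}
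\sum_{j,k}p_{ijk}=\lambda_i,\qquad
\sum_{i,k}p_{ijk}=\beta_j,\qquad
\sum_{i,j}p_{ijk}=\gamma_k .
\end{equation}

Recall that if the negative terms of a series have a finite sum, then
the series has a sum in $(-\infty,+\infty]$ which does not depend on
ordering or grouping, and that two such series may be added term by
term.

\begin{proposition}\label{series}
For every state $\rho\in\St(\Hs_A)$
\begin{equation}\label{key}
I(\rho,\Phi)=\sum_{i,j,k}p_{ijk}\log\frac{\gamma_k}{\lambda_i\beta_j},
\qquad
I(\rho,\widetilde{\Phi})=\sum_{i,j,k}p_{ijk}\log\frac{\beta_j}{\lambda_i\gamma_k}.
\end{equation}
In each of these series the sum of the negative terms is at least $-1$.
\end{proposition}

\begin{proof}
The construction of $p_{ijk}$ is symmetric in $B$ and $E$, so it is
enough to treat the first series. The vectors
$$
u_k=\gamma_k^{-1/2}\sum_{i,j}\psi_{ijk}\,f_j\otimes e_i
$$
are orthonormal, because
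$\sum_{i,j}\psi_{ijk}\overline{\psi_{ijl}}
=\langle g_k|\rho_E|g_l\rangle=\gamma_k\delta_{kl}$. They are the
Schmidt vectors of $\psi$ for the partition $BR|E$, and
$$
\rho_{BR}=\sum_k\gamma_k\proj{u_k},\qquad
|\langle f_j\otimes e_i|u_k\rangle|^2=p_{ijk}/\gamma_k .
$$
Each $u_k$ lies in the support of $\rho_B\otimes\rho_R$. This operator
has the eigenvectors $f_j\otimes e_i$ with eigenvalues
$\lambda_i\beta_j$. Hence, in view of (\ref{marg}), the $k$-th term of
formula (\ref{rel+}) for $H(\rho_{BR}\|\rho_B\otimes\rho_R)$ is
$$
\gamma_k\log\gamma_k+\sum_{i,j}p_{ijk}\bigl(-\log(\lambda_i\beta_j)\bigr)
=\sum_{i,j}p_{ijk}\log\frac{\gamma_k}{\lambda_i\beta_j}.
$$
Summing over $k$ gives the first series in (\ref{key}) as an iterated
sum.

It remains to bound its negative terms, which also shows that the order
of summation is irrelevant. Since $\log t\ge-1/t$ for $t>0$, the sum of
their absolute values does not exceed
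$$
\sum_{i,j,k}p_{ijk}\frac{\lambda_i\beta_j}{\gamma_k}
=\sum_{i,j}\lambda_i\beta_j\sum_k|\langle f_j\otimes e_i|u_k\rangle|^2
\le\sum_{i,j}\lambda_i\beta_j=1
$$
by Bessel's inequality.
\end{proof}

\section{The identity for complementary channels}

\begin{theorem}[Holevo and Shirokov \cite{HS}]\label{main}
Let $\Phi,\widetilde{\Phi}$ be the complementary channels
\textup{(\ref{compl})} in separable Hilbert spaces. Every state
$\rho\in\St(\Hs_A)$ satisfies
\begin{equation}\label{identity}
I(\rho,\Phi)+I(\rho,\widetilde{\Phi})=2H(\rho),
\end{equation}
the value $+\infty$ being allowed on both sides.
\end{theorem}

\begin{proof}
By Proposition \ref{series} the two series (\ref{key}) may be added
term by term. The eigenvalues $\beta_j$ and $\gamma_k$ cancel, and
(\ref{marg}) gives
\[
I(\rho,\Phi)+I(\rho,\widetilde{\Phi})
=\sum_{i,j,k}p_{ijk}\log\frac{1}{\lambda_i^2}
=-2\sum_i\lambda_i\log\lambda_i=2H(\rho).\qedhere
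\]
\end{proof}

\begin{remark}
Nothing was used about $\psi$ except that it is a unit vector. So the
same lines prove the tripartite form
$I(B\!:\!R)+I(E\!:\!R)=2H(\rho_R)$ of the identity \cite{Sh-1,Sh-2} for
any pure state of $BER$.
\end{remark}

\begin{example}
Let $\Phi(\rho)=\rho\otimes\tau$, where $\tau$ is a state of infinite
entropy with positive eigenvalues $t_k$, and let $E$ purify $\tau$.
Both output entropies are infinite for every $\rho$, so (\ref{finite})
is undefined. With $j=(i',k')$ we have $\beta_j=\lambda_{i'}t_{k'}$ and
$\gamma_k=t_k$, while $p_{ijk}$ equals $\lambda_it_k$ for $j=(i,k)$ and
vanishes otherwise. The factor $t_k$ cancels under each logarithm in
(\ref{key}), leaving $I(\rho,\Phi)=2H(\rho)$ and
$I(\rho,\widetilde{\Phi})=0$.
\end{example}

\section{Coherent information}

For $H(\rho)<+\infty$ the \emph{coherent information} is defined in
\cite{HS} by $I_c(\rho,\Phi)=I(\rho,\Phi)-H(\rho)$. Proposition
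\ref{series} gives a formula for it which stays close to the
finite-dimensional expression
$H(\Phi(\rho))-H(\widetilde{\Phi}(\rho))$.

\begin{corollary}\label{coh}
If $H(\rho)<+\infty$, then
\begin{equation}\label{ic}
I_c(\rho,\Phi)=\sum_{i,j,k}p_{ijk}\log\frac{\gamma_k}{\beta_j}
=-I_c(\rho,\widetilde{\Phi}),
\end{equation}
and the sum of the absolute values of the terms of this series is at
most $H(\rho)+2$.
\end{corollary}

\begin{proof}
Subtracting the convergent series
$H(\rho)=\sum_{i,j,k}p_{ijk}(-\log\lambda_i)$ from each series in
(\ref{key}) gives (\ref{ic}). For the bound put $x=-\log\lambda_i$,
$y=\log(\gamma_k/\beta_j)$ and $t_-=\max\{-t,0\}$. Then
$$
|y|\le x+(x+y)_-+(x-y)_- .
$$
With respect to $p_{ijk}$ the first term on the right has mean
$H(\rho)$. Each of the other two has mean at most $1$ by Proposition
\ref{series}.
\end{proof}

\begin{remark}
By (\ref{marg}) the output entropies are the means of the nonnegative
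variables $-\log\beta_j$ and $-\log\gamma_k$. If one of them is finite,
the series in (\ref{ic}) therefore has the sum
$H(\Phi(\rho))-H(\widetilde{\Phi}(\rho))\in[-\infty,+\infty]$, whatever
the value of $H(\rho)$. Thus one formula covers both the conventional
definition of the coherent information and the definition of \cite{HS}.
\end{remark}

\end{document}
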